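\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\vol}{{\rm vol}_6}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Uniqueness and Nonlinear Stability of\\[2mm]
M-Theory Giant Gravitons with C Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1truein
\begin{center}\bf ABSTRACT\end{center}

We prove a Bogomolnyi-type bound for M5-brane probes of arbitrary shape and
worldvolume flux in the near-horizon (M2,M5) background. It is saturated only
by the non-supersymmetric giant gravitons of Camino and Ramallo. The excess
over the bound is not conserved, but it obeys a monotonicity formula. As a
consequence, the energy stored in the excitations of a falling giant graviton
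is bounded uniformly in time by the initial excess, whatever the size of the
brane. The estimate holds with the optimal constant for all linearized
perturbations, and for smooth perturbations of any amplitude which do not spread
the probe along the M2-branes. For completely general smooth perturbations it
holds with a universal constant in the region which signals reflected at
$r=\infty$ cannot reach. This region contains the whole fall of the giant
graviton.
\end{titlepage}

\section{Introduction}

A giant graviton is a brane of finite size whose center moves like a massless
particle. The original examples \cite{GST} are spheres in $AdS\times S$
spacetimes. They are supersymmetric \cite{GMT} and their vibration frequencies
are real \cite{DJM}. Their stability has a simple origin: the excess of the
energy over the angular momentum is non-negative and conserved, and it
vanishes on them (see ref.~\cite{HS} for a formulation in terms of
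calibrations). Giant gravitons also exist without supersymmetry
\cite{DTV,CRB,PS}. In M-theory, Camino and Ramallo \cite{CR} obtained such
solutions for an M5-brane in the field of a stack of (M2,M5) bound states. They
used a homogeneous ansatz, tuned the worldvolume flux to a particular value,
and showed that the resulting brane falls along a null geodesic and preserves
no supersymmetry.

The usual stability argument is not available for these solutions, which depend
on time and are not protected by a supersymmetry algebra. Moreover, they are
cylinders, and a cylinder under tension may be unstable at long wavelengths.
The closest results that we know are the linear analyses of refs.~\cite{KM,Kim}
for D-branes. Ref.~\cite{Kim} deals with the giant gravitons of the
(D$(p-2)$,D$p$) backgrounds \cite{CRB}, whose $p=4$ case is the dimensional
reduction of ours. In that work the coefficients of the fluctuation equations
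are frozen at the turning point, the gauge field is not perturbed and the
s-waves are left out. For $p\neq5$, real frequencies are found only if the brane
exceeds a minimal size.

In this paper we study the full equations of the M5-brane, without any ansatz.
We will construct a functional $\Delta\geq 0$ whose only zeros are the
solutions of ref.~\cite{CR}, so that both their shape and their flux are
derived. We will then show that, while the giant graviton falls from its turning
point $r_*$ to the radius $r$, the value of $\Delta$ for a perturbed solution
grows at most like $r_*/r$. This rate is optimal, and it is exactly what is
needed to bound the excitation energy uniformly in time. The precise statements
are eqs.~(\ref{mainA}), (\ref{mainB}) and (\ref{mainC}). Our method combines
three known ideas: the hamiltonian of the M5-brane as a sum of squares
\cite{BST,HK}, the calibration bounds of ref.~\cite{cal}, and the use of a
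conformal vector field as a multiplier, which goes back to Morawetz's work on
the wave equation \cite{Mor}. Here the calibration does not come from a Killing
spinor and the vector field is not a symmetry. The main task is to control the
terms which spoil the conservation law.

\section{The supergravity background}

We consider the near-horizon limit of the (M2,M5) solution \cite{ILPT}, with
the conventions of ref.~\cite{CR}. It depends on a radius $R$ and on a mixing
angle $0<\varphi<\pi/2$. We choose units in which $2R=1$ and define:
\begin{gather}
z=(R/r)^{1/2}\,,\qquad w=1/z\,,\qquad s=\sin\varphi\,,\qquad c=\cos\varphi\,,
\nonumber\\
h^{-1}=c^2+s^2w^6\,,\qquad \chi=\frac{s}{c}\,h\,w^6\,,\qquad
\cos\alpha=h^{1/2}c\,,\qquad \sin\alpha=h^{1/2}s\,w^3\,.
\label{defs}
\end{gather}
The horizon is at $z=\infty$, and the metric is:
\begin{equation}
ds^2=h^{-1/3}\Big[\frac{-dt^2+dz^2}{z^2}
+w^2\big((dx^1)^2+(dx^2)^2\big)+\frac14\,d\Omega_4^2\Big]
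+h^{2/3}w^2\sum_{a=3}^5(dx^a)^2\,.
\label{metric}
\end{equation}
We keep both symbols $z$ and $w$ in order to separate the $AdS_2$ metric of the
$(t,z)$ plane from the warp factors. The M2-branes lie along $x^1x^2$. The
coordinates $x^a$ $(a=3,4,5)$ are taken to be periodic, and none of our
estimates will depend on their periods. On the sphere we write
\begin{equation}
d\Omega_4^2=\frac{d\rho^2}{1-\rho^2}+(1-\rho^2)\,d\phi^2+\rho^2d\Omega_2^2\,,
\end{equation}
and we call $\epsilon_{(2)}$ the volume form of the unit $S^2$. In terms of the
forms
\begin{equation}
\Theta=w^6\,dt\wedge dx^1\wedge dx^2\,,\quad
\eta=dx^3\wedge dx^4\wedge dx^5\,,\quad
A=-\tfrac18\rho^3d\phi\wedge\epsilon_{(2)}\,,\quad \nu=dA\,,
\end{equation}
the potentials of ref.~\cite{CR} read:
\begin{align}
C^{(3)}&=-s\,\Theta+c\,A+\chi\,\eta\,,\nonumber\\
C^{(6)}&=-\tfrac12sc\,\Theta\wedge A-\big(c^{-1}-\tfrac12s\chi\big)\,
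\Theta\wedge\eta+\tfrac12c\chi\,\eta\wedge A\,.
\end{align}
Since $c^{-1}-s\chi=hc$, the field strengths $F^{(4)}=dC^{(3)}$ and
$F^{(7)}=dC^{(6)}-\frac12C^{(3)}\wedge F^{(4)}$ are:
\begin{align}
F^{(4)}&=c\,\nu+d\chi\wedge\eta+\Lambda_4\,,&
\Lambda_4&=-s\,d\Theta\,,\nonumber\\
F^{(7)}&=-c\chi\,\eta\wedge\nu+\Lambda_7\,,&
\Lambda_7&=-hc\,d\Theta\wedge\eta+sc\,\Theta\wedge\nu\,.
\label{fluxes}
\end{align}
The electric parts $\Lambda_4$ and $\Lambda_7$ both contain the factor
$dx^1\wedge dx^2$.

\section{The M5-brane probe}

The worldvolume of the probe will be any smooth timelike immersion of
$I\times\Sigma$, where $I$ is an interval of the time $t$ and $\Sigma$ is a
closed oriented five-manifold. It carries the three-form $H=F-C^{(3)}$, with
$dF=0$. Pullbacks are understood, the tension is set to one, and inequalities
between six-forms refer to the orientation $dt\wedge d^5\sigma$.

On a spacelike section of the worldvolume, with coordinates $\sigma$, let $p_M$
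be the gauge invariant momentum density. We define the membrane and fivebrane
densities $Z_2$ and $Z_5$ by their products with arbitrary spacetime forms:
\begin{equation}
\langle\beta_2,Z_2\rangle\,d^5\sigma=H\wedge\beta_2\,,\qquad
\langle\beta_5,Z_5\rangle\,d^5\sigma=\beta_5\,.
\end{equation}
Forms and multivectors are identified by means of the metric, and orthonormal
monomials have unit norm. Notice that $Z_5\neq0$ for an immersion. The phase
space form of the PST action \cite{PST} was found in ref.~\cite{BST}. After a
redefinition of the shift multiplier, eqs.~(32)--(37) of that paper give:
\begin{align}
S=\int d\sigma^0\int_\Sigma\Big\{&\Big[p\cdot(\dot X-u)
-\frac{\lambda}{2}\big(p^2+|Z_2|^2+|Z_5|^2\big)\Big]d^5\sigma
-\tfrac12\,\iota_uH\wedge H\nonumber\\
&+\tfrac12\,\iota_{\partial_0}F\wedge F+\iota_{\dot X}C^{(6)}
-\iota_{\dot X}C^{(3)}\wedge\big(H+\tfrac12C^{(3)}\big)\Big\}\,,
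\label{action}
\end{align}
where $\lambda$ and the vector $u$, tangent to the section, are Lagrange
multipliers. Varying $p$ we get $\dot X-u=\lambda p$, so that the future
directed vector $p^M$ is tangent to the worldvolume. The variations of
$\lambda$ and of the two-form potential give the mass-shell and self-duality
conditions on the section:
\begin{equation}
p^2+|Z_2|^2+|Z_5|^2=0\,,\qquad \iota_pH=Z_2\,.
\label{shell}
\end{equation}
In the second equation a closed form has been removed, as usual, by the PST
gauge symmetry. The equations of motion do not depend on the choice of sections
\cite{PST,equiv}.

We shall also need the covariant force law. Let $T^{ij}$ be the worldvolume
stress tensor \cite{BLW}. For a spacetime vector $k$, let $\cP[k]$ be the
five-form dual to the current $T^{ij}\,k\cdot\partial_jX$. On any section it
reduces to $p\cdot k\,d^5\sigma$. A change of the background changes the action
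by the integral of
$\frac12T^{ij}\delta g_{ij}\vol+\delta C^{(6)}
+(H+\frac12C^{(3)})\wedge\delta C^{(3)}$. Diffeomorphism and gauge invariance
then give (see also ref.~\cite{force}):
\begin{equation}
d\,\cP[k]=\tfrac12\,T^{ij}({\cal L}_kg)_{ij}\,\vol+\iota_kF^{(7)}
+H\wedge\iota_kF^{(4)}\,,\qquad dH=-F^{(4)}\,.
\label{force}
\end{equation}

All our sections will be level sets of a function $\hat t(t,z)$ which has
timelike gradient and increases towards the future. Let $E^0$ be the unit
one-form along $d\hat t$, and let us call spatial the tensors orthogonal to it.
We collect the densities in a triple $Z=(\vec p,Z_2,Z_5)$, which belongs to the
euclidean space
$\mathbb R^{10}\oplus\bigwedge^2\mathbb R^{10}\oplus\bigwedge^5\mathbb R^{10}$.
The mass-shell condition is then $p^0=|Z|$. Given two spatial forms $\gamma_3$
and $\gamma_6$, we define the triple $n_\gamma Z$ by:
\begin{equation}
\big\langle(v,\beta_2,\beta_5),\,n_\gamma Z\big\rangle\,d^5\sigma
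=\iota_v\gamma_6-H\wedge\iota_v\gamma_3+\gamma_3\wedge\beta_2\,.
\label{ndef}
\end{equation}
The tangent vector $V=p/|Z|$ satisfies $E^0(V)=1$, so any worldvolume six-form
$\Xi$ equals $E^0\wedge\iota_V\Xi$. With the help of eq.~(\ref{shell}) we
obtain:
\begin{equation}
\gamma_6+H\wedge\gamma_3=\frac{\langle Z,n_\gamma Z\rangle}{|Z|}\,
E^0\wedge d^5\sigma\,.
\label{electric}
\end{equation}

Let us now take $\hat t=t$ and compute the mechanical energy density
$\cE=-p_t=h^{-1/6}|Z|/z$. The convenient variables are:
\begin{equation}
G=H+\chi\,\eta\,,\qquad m_a\,d^5\sigma=G\wedge\iota_{\partial_a}\eta\,,\qquad
q_a=p_a-\chi\,m_a\,.
\label{Gq}
\end{equation}
Let $\theta$ stand for any of the seven one-forms given by $dz/z$, $w\,dx^1$,
$w\,dx^2$ and an orthonormal coframe of $\frac14d\Omega_4^2$, and let $dx$ stand
for any $dx^a$. A symbol such as $|G\,\theta\,dx|^2$ will denote the sum of the
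squares of all the five-forms of that type, divided by $d^5\sigma$. From
eq.~(\ref{defs}) one has, for any numbers $X$ and $Y$:
\begin{equation}
h^{-1}(X-\chi Y)^2+h\,w^6\,Y^2=c^2X^2+w^6\,(sX-Y/c)^2\,.
\end{equation}
We apply this identity to the pairs of components $(p_a,m_a)$ and
$(H\theta^2,\eta\,\theta^2)$ of $Z$. The result is:
\begin{equation}
\cE^2=p_z^2+\frac{M^2}{z^2}\,,
\label{energy}
\end{equation}
\begin{align}
M^2={}&w^{-2}\big(p_1^2+p_2^2+c^2|q|^2\big)+|p_S|^2+c^2|G\,\theta^2|^2
+w^2|G\,\theta\,dx|^2\nonumber\\
&+w^4|sq+m/c|^2+w^4|\theta^3dx^2|^2+w^6|(sG-\eta/c)\,\theta^2|^2\nonumber\\
&+w^2(c^2+s^2w^6)\,|\theta^4dx|^2+(c^2+s^2w^6)^2\,|\theta^5|^2\,,
\label{squares}
\end{align}
where $|p_S|$ is the norm of the momentum along the sphere in the metric
$\frac14d\Omega_4^2$. Each leg along $x^1$ or $x^2$ contributes a further factor
$w^2$. Therefore:
\begin{equation}
M^2=\sum_{n=-2}^{16}w^nM_n\,,\qquad M_n\geq0\,,
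\label{weights}
\end{equation}
where the $M_n$ do not contain $w$ when they are written in terms of $G$ and
$q$. The positivity of all these coefficients, and the fact that the lowest
power is $n=-2$, will be responsible for the stability.

\section{Giant graviton configurations}

The solutions of ref.~\cite{CR} wrap the $S^2$ and the torus $x^3x^4x^5$, at
constant values of $x^1$, $x^2$ and $0<\rho\leq1$. If the turning point $z_*$ is
reached at $t=0$, they are given by:
\begin{equation}
z=z_0(t)\equiv\sqrt{z_*^2+t^2}\,,\qquad \dot\phi=\frac{2z_*}{z_0^2}\,,\qquad
F=\frac{\eta}{sc}\,.
\label{giant}
\end{equation}
In order to characterize them, we fix $z_*>0$ and introduce:
\begin{gather}
k=\xi+2\,\partial_\phi\,,\qquad
\xi=\frac{(z_0^2+z^2)\,\partial_t+2tz\,\partial_z}{2z_*}\,,\nonumber\\
\Omega_2=\frac c4\,\rho^3\,\epsilon_{(2)}\,,\qquad
\Omega_5=\chi\,\eta\wedge\Omega_2\,.
\label{calib}
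\end{gather}
These fields are smooth on the whole $S^4$. The vector $\xi$ is a Killing
vector of $AdS_2$. It is not an isometry of the metric (\ref{metric}), because
\begin{equation}
\xi(w)=-\frac{t}{z_*}\,w\,.
\label{xiw}
\end{equation}
The norms of $2\partial_\phi$, $\Omega_2$ and $\Omega_5$ are $h^{-1/6}$ times
$\sqrt{1-\rho^2}$, $\rho\cos\alpha$ and $\rho\sin\alpha$ respectively. Hence,
for any choice of $\hat t$, the triple $b=(\vec k,\Omega_2,\Omega_5)$ satisfies:
\begin{equation}
(k^0)^2-|b|^2=-\xi^2-h^{-1/3}
=h^{-1/3}\Big(\frac{z^2-z_0^2}{2z_*z}\Big)^2\,.
\label{normb}
\end{equation}

Let us consider the worldvolume five-form
\begin{equation}
\cD=-\cP[k]-H\wedge\Omega_2-\Omega_5\,.
\label{Ddef}
\end{equation}
On a section it reduces to $D\,d^5\sigma$, where:
\begin{equation}
D=k^0|Z|-\langle b,Z\rangle
=\frac{|Z|}{2k^0}\Big[\,|U|^2+(k^0)^2-|b|^2\Big]\,,\qquad
U\equiv k^0\frac{Z}{|Z|}-b\,.
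\label{Dsq}
\end{equation}
By eq.~(\ref{normb}) this is a sum of squares. Thus, for every $\hat t$:
\begin{equation}
d\hat t\wedge\cD\geq0\,.
\label{positive}
\end{equation}
In the rest of this section we take $\hat t=t$, in which case:
\begin{equation}
D=\frac{(z_0^2+z^2)\,\cE-2tz\,p_z}{2z_*}-\mu\,,\qquad
\mu\,d^5\sigma\equiv2p_\phi\,d^5\sigma+G\wedge\Omega_2\,.
\label{Dt}
\end{equation}
The quantity $J=\frac12\int\mu\,d^5\sigma$ is the angular momentum, whose
conservation will be checked below. We conclude that every configuration of the
M5-brane obeys the bound:
\begin{equation}
\Delta(t)\equiv\int_\Sigma\frac{(z_0^2+z^2)\,\cE-2tz\,p_z}{2z_*}\,d^5\sigma
-2J\;\geq\;0\,.
\label{bound}
\end{equation}

Suppose that the bound is saturated. Then $z=z_0(t)$ and $U=0$ everywhere on
$\Sigma$, so that $Z$ is a positive multiple of $b$. As $Z_5\neq0$, we must have
$\rho>0$, and the tangent space of the section is spanned by the $\partial_a$
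and the directions of the $S^2$. Each connected component of $\Sigma$ therefore
covers a $T^3\times S^2$ located at fixed $x^1$, $x^2$, $\rho$ and $\phi$. The
bivector $Z_2$ determines $H$ on the section. It gives $H=H_{345}\,\eta$ with
$H_{345}/(hw^3)=|\Omega_2|/|\Omega_5|=\cot\alpha$, and then:
\begin{equation}
F_{345}=\frac{hc}{s}+\chi=\frac{1}{sc}\,.
\end{equation}
Finally, $p^M$ is parallel to $k^M$, which means that $\dot z=t/z_0$ and
$\dot\phi=2z_*/z_0^2$. These are the data (\ref{giant}).

Conversely, for the solution (\ref{giant}) the pair $(Z_2,Z_5)$ is a positive
multiple of $(\Omega_2,\Omega_5)$. The constraint imposed by $u$ makes $p$
orthogonal to the section, and thus parallel to $k$. The mass-shell condition and
eq.~(\ref{normb}) show that the two factors of proportionality are equal, so
that $D=0$. We have proved that {\em the bound (\ref{bound}) is saturated if and
only if each component of the probe has the Cauchy data of a giant graviton
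(\ref{giant}), possibly wrapped several times on the torus.}

Let us see what $\Delta$ measures when it does not vanish. In the metric
$\frac14d\Omega_4^2$ the norms of $2\partial_\phi$ and $\Omega_2/c$ are
$\sqrt{1-\rho^2}$ and $\rho$. The Cauchy--Schwarz inequality bounds $\mu^2$ by
$|p_S|^2$ plus the part of $c^2|G\theta^2|^2$ which has both legs on the sphere.
It follows that:
\begin{equation}
\mu^2\leq M_0\,,\qquad\quad
\cE\geq\cE_0\equiv\sqrt{p_z^2+\mu^2/z^2}\,.
\label{massless}
\end{equation}
The function $\cE_0$ is the hamiltonian of a massless particle moving at
$\rho=0$ with momenta $p_z$ and $p_\phi=\mu/2$. Thus no element of any M5-brane
has less mechanical energy than the corresponding graviton, and $\cE-\cE_0$ is
its excitation energy. By expanding the squares one verifies the identity:
\begin{equation}
2z_*\cE D=\Big(z\cE-tp_z-\frac{z_*\mu}{z}\Big)^2
+\Big(z_*p_z-\frac{t\mu}{z}\Big)^2+z_0^2\,\big(\cE^2-\cE_0^2\big)\,.
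\label{identity}
\end{equation}
In particular $z_0^2(\cE-\cE_0)\leq2z_*D$. Moreover, inserting
$tp_z+z_*\mu/z\leq z_0\cE$ in eq.~(\ref{Dt}) we get
$(z-z_0)^2\cE\leq2z_*D$. Therefore:
\begin{equation}
\cE-\cE_0\leq\frac{2z_*}{z_0^2}\,D\,,\qquad\quad
\Big(\frac{z}{z_0}-1\Big)^2\cE\leq\frac{2z_*}{z_0^2}\,D\,.
\label{control}
\end{equation}
The excitation energy and the deviation from the null trajectory will stay
small during the fall if $\Delta/z_0^2$ does.

\section{Stability}

We now compute the exterior derivative of $\cD$ on an arbitrary solution. From
eq.~(\ref{force}):
\begin{equation}
d\cD=-\tfrac12T^{ij}({\cal L}_kg)_{ij}\,\vol-\iota_kF^{(7)}
+H\wedge\big(d\Omega_2-\iota_kF^{(4)}\big)+F^{(4)}\wedge\Omega_2-d\Omega_5\,.
\end{equation}
The forms (\ref{calib}) satisfy $d\Omega_2=c\,\iota_k\nu$, $\nu\wedge\Omega_2=0$
and $d\Omega_5=d\chi\wedge\eta\wedge\Omega_2-\chi\,\eta\wedge d\Omega_2$. When
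the fluxes (\ref{fluxes}) are substituted, all the magnetic terms but one
cancel, and we are left with $d\cD=Q-W$, where:
\begin{align}
Q&=-\tfrac12T^{ij}({\cal L}_\xi g)_{ij}\,\vol-\xi(\chi)\,H\wedge\eta\,,
\nonumber\\
W&=\iota_k\Lambda_7+H\wedge\iota_k\Lambda_4-\Lambda_4\wedge\Omega_2\,.
\label{QW}
\end{align}
If $\xi$ is dropped from $k$, the same calculation gives $Q=0$ and
$W=s\,d(\Theta\wedge\Omega_2)$. Since $\Theta$ vanishes at constant $t$, this
confirms that $J$ is conserved.

Let us first evaluate $Q$, using the sections of constant $t$. The Lie
derivative ${\cal L}_\xi g$ is the variation of the metric (\ref{metric}) under
$\delta w=\xi(w)$, with the $AdS_2$ factor held fixed. The metric enters the
action (\ref{action}) only through the mass-shell constraint. Hence the first
term of $Q$ is $dt\wedge d^5\sigma$ times the corresponding variation of $\cE$ at
fixed $H$ and fixed spatial momenta. For the second term we use
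eq.~(\ref{electric}) with $\gamma_3=\xi(\chi)\,\eta$ and $\gamma_6=0$. It shows
that this term is $dt\wedge d^5\sigma$ times the variation of $\cE$ under
$\delta Z=-n_\gamma Z$, that is, under $\delta H=-\xi(\chi)\,\eta$ and
$\delta p_a=\xi(\chi)\,m_a$. The sum of the two variations changes $w$ and
leaves the variables $G$ and $q$ of eq.~(\ref{Gq}) fixed. From
eqs.~(\ref{energy}), (\ref{weights}) and (\ref{xiw}) we get:
\begin{equation}
Q=-\frac{t}{2z_*z^2\cE}\,\sum_{n=-2}^{16}n\,w^nM_n\;dt\wedge d^5\sigma\,.
\label{Qvalue}
\end{equation}
The term $n=0$ is absent from this sum. The others are controlled by
eqs.~(\ref{massless}) and (\ref{identity}):
\begin{equation}
\sum_{n\neq0}w^nM_n\leq M^2-\mu^2=z^2(\cE^2-\cE_0^2)
\leq\frac{2z_*z^2\cE}{z_0^2}\,D\,.
\end{equation}
Thus $Q\leq2t\,z_0^{-2}\,dt\wedge\cD$ for $t\geq0$ and
$Q\leq16|t|\,z_0^{-2}\,dt\wedge\cD$ for $t\leq0$. In terms of the continuously
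differentiable weight
\begin{equation}
\Phi(t)=(z_*/z_0)^{2}\quad(t\geq0)\,,\qquad\quad
\Phi(t)=(z_0/z_*)^{16}\quad(t\leq0)\,,
\end{equation}
we arrive at the local inequality:
\begin{equation}
d(\Phi\,\cD)\leq-\Phi\,W\,.
\label{local}
\end{equation}

Next we estimate $W$, which represents the work done by the electric fluxes. It
is linear in $(\Lambda_4,\Lambda_7)$, so we may split these forms into pieces and
treat each piece with a different $\hat t$. Consider a piece
$\Lambda_4=E^0\wedge\gamma_3$, $\Lambda_7=E^0\wedge\gamma_6$, where $\gamma_3$
and $\gamma_6$ are multiples of spatial orthonormal monomials containing
$dx^1\wedge dx^2$. By eqs.~(\ref{ndef}) and (\ref{electric}), its contribution
is:
\begin{align}
W_\gamma&=k^0\,(\gamma_6+H\wedge\gamma_3)
-E^0\wedge\big(\iota_k\gamma_6-H\wedge\iota_k\gamma_3
+\gamma_3\wedge\Omega_2\big)\nonumber\\
&=\langle U,n_\gamma Z\rangle\,E^0\wedge d^5\sigma\,.
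\label{WU}
\end{align}
Let $Z_\perp$ be the part of $(Z_2,Z_5)$ with at least one leg along $x^1$ or
$x^2$. Only these components appear on the right-hand side of eq.~(\ref{ndef}),
and so $|n_\gamma Z|\leq(|\gamma_3|+|\gamma_6|)\,|Z_\perp|$. The triple $b$ has
no such components, which implies $k^0|Z_\perp|\leq|Z|\,|U|$. Since
$|Z|\,|U|^2\leq2k^0D$ by eq.~(\ref{Dsq}), we obtain:
\begin{equation}
|W_\gamma|\leq2\,\big(|\gamma_3|+|\gamma_6|\big)\,E^0\wedge\cD\,.
\label{Wgamma}
\end{equation}

For the piece $\Lambda_7=sc\,\Theta\wedge\nu$ we take $E^0=h^{-1/6}dt/z$. The
norms of $\Theta$ and $\nu$ are $h^{1/2}w^3$ and $6h^{2/3}$, and therefore
$|\gamma_6|=6h^{1/6}\sin\alpha\cos\alpha$. The remaining piece is proportional
to $d\Theta=6w^7dt\wedge dz\wedge dx^1\wedge dx^2$, which is invariant under
boosts of the frame in the $(t,z)$ plane. It has $|\gamma_3|=6h^{1/6}\sin\alpha$
and $|\gamma_6|=6h^{1/6}\cos\alpha$ for every $\hat t$, and we use this freedom
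to choose a time function of finite range. For any constant $t_1$, the function
\begin{equation}
\psi=\arcsin\frac{t-t_1}{z}
\end{equation}
has unit timelike gradient in the region $z>|t-t_1|$ of $AdS_2$, so that we can
take $E^0=h^{-1/6}d\psi$. As $12(\sin\alpha+\cos\alpha)<17$, eq.~(\ref{Wgamma})
gives in this region:
\begin{equation}
|W|\leq\Big(17\,d\psi+12\,\frac{\sin\alpha\cos\alpha}{z}\,dt\Big)\wedge\cD\,.
\end{equation}
Let us write $\tan\varphi=\ell^3$, so that $\tan\alpha=(\ell/z)^3$. From
$\sin\alpha\cos\alpha\leq\min(\tan\alpha,\cot\alpha)$ and $z>|t-t_1|$ we have:
\begin{equation}
\frac{\sin\alpha\cos\alpha}{z}\leq\kappa(t)\equiv
\min\Big(\frac1\ell\,,\,\frac{\ell^3}{(t-t_1)^4}\Big)\,,\qquad
\int_{-\infty}^{\infty}\kappa\,dt=\frac83\,.
\end{equation}
Combining these results with eq.~(\ref{local}), we get the monotonicity formula:
\begin{equation}
d\big(e^{-\Psi}\,\Phi\,\cD\big)\leq0\quad{\rm for}\quad z>|t-t_1|\,,\qquad
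\Psi\equiv17\,\psi+12\int_{-\infty}^t\kappa\,dt'\,.
\label{monotone}
\end{equation}
The function $\Psi$ varies by at most $17\pi+32$ in the whole region.

We can now draw the consequences. Consider first a solution on whose worldvolume
$dx^1\wedge dx^2=0$. This includes all the solutions with $x^1$ and $x^2$
constant, which form a consistent truncation because they are the fixed points
of a rotation. In that truncation the position in the other directions and the
field $H$ may depend on all the worldvolume coordinates, and six of the eight
bosonic degrees of freedom are active. Every term of $W$ contains
$dx^1\wedge dx^2$, and so $W=0$. Integrating eq.~(\ref{local}) we find that
{\em for every smooth solution with $dx^1\wedge dx^2=0$}:
\begin{equation}
\Phi(t)\,\Delta(t)\leq\Phi(t_0)\,\Delta(t_0)\qquad(t\geq t_0)\,.
\label{mainA}
\end{equation}
For $t_0=0$ this reads $\Delta(t)\leq(r_*/r)\,\Delta(0)$, where $r=R/z_0^2$ is
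the radial position of the unperturbed giant graviton.

Secondly, let us consider an arbitrary perturbation of the Cauchy data of
(\ref{giant}), of small amplitude $\delta$. We apply eq.~(\ref{WU}) with
$\hat t=t$ to both pieces of the flux. The factor $U$ is of order $\delta$. All
the forms $\gamma$ have at least three legs normal to the unperturbed
$T^3\times S^2$, and at least two of them are pulled back in eq.~(\ref{ndef}).
Hence $n_\gamma Z=O(\delta^2)$ and $W=O(\delta^3)$. The integral of
eq.~(\ref{local}) over $\Sigma$ is then an inequality
$d(\Phi\Delta)/dt\leq O(\delta^3)$ between functionals of the Cauchy data. Both
$\Delta$ and its first variation vanish on the giant graviton at all times.
Consequently, the term of order $\delta^2$ on the left is the derivative of
$\Phi\Delta^{(2)}$ along the linearized flow, $\Delta^{(2)}$ being the quadratic
part of $\Delta$. Thus, {\em for every solution of the linearized equations, and
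for every size $0<\rho\leq1$}:
\begin{equation}
\Phi(t)\,\Delta^{(2)}(t)\leq\Phi(t_0)\,\Delta^{(2)}(t_0)\qquad(t\geq t_0)\,.
\label{mainB}
\end{equation}
By eq.~(\ref{Dsq}), $\Delta^{(2)}$ is non-negative and vanishes only if $U$ and
$z-z_0$ vanish to first order. The argument which follows eq.~(\ref{bound}) then
leaves, up to gauge transformations, only the constant shifts of the position in
$x^1$, $x^2$, $\rho$ and $\phi$. These move us within the family (\ref{giant}).

Finally, let us take any smooth solution defined for $t_0\leq t\leq t_2$, with no
condition of smallness or symmetry. We choose $t_1$ such that $t_0+z>t_1$ on the
initial section. The integral curves of $p$ are timelike and fill the
worldvolume, so the inequality $t+z>t_1$ holds at all later times. Let $\tau(z)$
be a smooth function such that:
\begin{equation}
|\tau'(z)|<1\,,\qquad t_0\leq\tau(z)\leq t_2\,,\qquad\tau(z)<t_1+z\,.
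\label{tau}
\end{equation}
Each integral curve of $p$ meets the hypersurface $t=\tau(z)$ exactly once, and
therefore this hypersurface cuts a section $\Sigma_\tau$ of the entire probe. The
part of the worldvolume between $t=t_0$ and $\Sigma_\tau$ lies in the region
$z>|t-t_1|$. We integrate eq.~(\ref{monotone}) over it and use the positivity
(\ref{positive}) on the two boundaries. We conclude that {\em for every smooth
solution and every section (\ref{tau})}:
\begin{equation}
\int_{\Sigma_\tau}\Phi\,\cD\leq\cC\,\Phi(t_0)\,\Delta(t_0)\,,\qquad
\cC=e^{17\pi+32}\,.
\label{mainC}
\end{equation}
We have not tried to optimize $\cC$. It is independent of the elapsed time, of
$\varphi$ and $z_*$, of the periods of the torus and of the solution. The
restriction $t<t_1+z$ has a causal meaning. We can take $t_1$ as close as we wish
to the first time at which a light signal from the probe can reach $z=0$, where
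the near-horizon geometry ends, and we are excluding only the future of that
event. The giant graviton has $z_0(t)>t$, so its entire future lies in the
allowed region as soon as $t_1>0$. This can always be arranged if $t_0\geq0$.

Given a time $t\leq t_2$, we can choose $\tau$ equal to $t$ on any compact part
of the half-line $z>\max(0,t-t_1)$. Eqs.~(\ref{control}) and (\ref{mainC}) then
give, for $t_0=0$ and all later times:
\begin{equation}
\int_{z>t-t_1}(\cE-\cE_0)\,d^5\sigma\leq\frac{2\,\cC}{z_*}\,\Delta(0)\,,\qquad
\int_{z>t-t_1}\Big(\frac{z}{z_0}-1\Big)^2\cE\,d^5\sigma
\leq\frac{2\,\cC}{z_*}\,\Delta(0)\,.
\label{uniform}
\end{equation}
Under the hypothesis of eq.~(\ref{mainA}) the integrals extend over all of
$\Sigma$ and $\cC$ is replaced by one. The energy of the giant graviton is
$2J/z_*$. Relative to it, both quantities in eq.~(\ref{uniform}) are at most of
order $\Delta(0)/J$, however long the fall.

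The weight $\Phi$ cannot be improved for $t\geq0$. Indeed, let us boost the
solution (\ref{giant}) along $x^1$, with velocity $v$ and Lorentz factor
$\Gamma$. This is a symmetry of the background, and it produces an exact solution
with $dx^1\wedge dx^2=0$, $z^2=z_*^2+t^2/\Gamma^2$, $\cE=\Gamma\mu/z_*$ and
$p_z=\cE\dot z$. From eq.~(\ref{Dt}) one gets:
\begin{equation}
\Delta(t)=2J\Big[\Gamma-1+\frac{\Gamma v^2t^2}{2z_*^2}\Big]\,,\qquad
\frac{\Delta(t)}{\Delta(0)}=1+\frac{\Gamma+1}{2\Gamma}\,\frac{t^2}{z_*^2}\,.
\end{equation}
When $v\to0$ the last ratio tends to $1/\Phi(t)$. Thus the constant in
eq.~(\ref{mainA}) is optimal, and eq.~(\ref{mainB}) is saturated. In this sense no
linearized perturbation grows faster during the fall than a uniform drift of
the whole brane.

\section{Summary and conclusions}

We have shown that the giant gravitons of the (M2,M5) background are the only
M5-brane configurations which saturate the bound (\ref{bound}), and that the
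excess over this bound obeys the estimates (\ref{mainA}), (\ref{mainB}) and
(\ref{mainC}). These estimates include the fluctuations of the self-dual field
and the exact time dependence of the trajectory. Since they do not involve the
periods of the torus, there is no long wavelength instability of the cylinder.
The solutions independent of $x^5$ describe the D4-brane giant gravitons of the
(D2,D4) background \cite{CRB}, to which our results apply for all sizes. The
minimal size found for $p=4$ within the approximations of ref.~\cite{Kim} does
not appear in the complete problem.

Our statements concern a classical probe. The nonlinear ones hold as long as the
solution is smooth, and we have not proved that singularities cannot form. The
stability is measured in energy, as in eq.~(\ref{uniform}). It does not give
pointwise bounds on the shape, whose deformations cost less and less energy near
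the horizon. When $dx^1\wedge dx^2\neq0$ we make no nonlinear claim outside the
region $t<t_1+z$. It would be interesting to know whether similar monotonicity
formulae hold for the other D-brane giant gravitons of refs.~\cite{DTV,CRB}.

\end{document}
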